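\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\OC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ra}{\rightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title[Specializing vector bundles to rational trees]{Specializing vector bundles to rational trees: a counterexample and a corrected criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A theorem stated by Smith says that semicontinuity of cohomology is the only obstruction to specializing a vector bundle on $\PP^1$ to one of the same rank and degree on a tree of smooth rational curves. We show that this is false in rank 3, give a short proof of a corrected criterion, and prove the original statement for exactly those ranks and trees for which it is true.
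\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, and let $C$ be a \emph{tree} of smooth rational curves over $k$, that is, a connected projective nodal curve of arithmetic genus $0$. Put $R=k[[t]]$ and $K=k((t))$. A \emph{smoothing} of $C$ is a flat proper $R$-scheme $\OC$, not necessarily regular, with special fiber $C$ and generic fiber $\PP^1_K$. Throughout, $E$ is a vector bundle on $C$, and
\[
E'=\OO(d_1)\oplus\dots\oplus\OO(d_r),\qquad d_1\geq\dots\geq d_r,
\]
is a vector bundle on $\PP^1$ with the same rank and degree as $E$.

\begin{question}\label{question}
When does $E'$ \emph{specialize} to $E$, in the sense that some smoothing of $C$ carries a vector bundle with special fiber $E$ and generic fiber $E'_K$?
\end{question}

In rank two this is essentially a question about degenerations of surface scrolls, which Coskun studied in \cite[Section 4]{Cos06}. Ran \cite{Ran20} gave conditions that force the generic fiber to be balanced. The general question is due to Smith \cite{Smi20}. By semicontinuity, a specialization can exist only if
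\begin{equation}\label{semi}
h^0(C,E\otimes L)\geq h^0(\PP^1,E'(\deg L))\quad\text{for every line bundle $L$ on $C$.}
\end{equation}
The Euler characteristics agree, so one may equally write $h^1$ on both sides. The main theorem of that paper \cite[Theorem 1.2]{Smi20} asserts that (\ref{semi}) is also sufficient.

Our aim was to simplify the proof of that theorem. \emph{It cannot be proved at full strength, because it is false.}

\begin{example}\label{counter}
Let $C$ consist of $C_0\cong\PP^1$ with four more copies $T_1,\dots,T_4$ of $\PP^1$ attached to it at distinct points. Write $\OO(a;b_1,\dots,b_4)$ for the line bundle of degree $a$ on $C_0$ and $b_i$ on $T_i$, and set
\begin{gather*}
Q=\OO(3;-2,-2,-1,-1)\oplus\OO(3;-1,-1,-2,-2),\\
E=\OO_C\oplus Q,\qquad E'=\OO\oplus\OO(-2)\oplus\OO(-4).
\end{gather*}
Both $E$ and $E'$ have rank $3$ and degree $-6$.

\emph{Condition (\ref{semi}) holds.} Let $e=\deg L$. If $e\leq0$, then
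\[
h^0(E\otimes L)\geq h^0(L)\geq\max(0,e+1)=h^0(E'(e)).
\]
For $e\geq1$, restrict the three summands of $E$ to $C_0$, $T_1\cup T_2$ and $T_3\cup T_4$ respectively. This gives a surjection $E\ra G:=\OO_{C_0}\oplus\bigoplus_i\OO_{T_i}(-2)$. Since $\chi(G\otimes L)=e-3$,
\[
h^1(E\otimes L)\geq h^1(G\otimes L)\geq\max(0,3-e)=h^1(E'(e)).
\]

\emph{There is no specialization.} Let $M=\OO(4;-2,-2,-2,-2)$, of degree $-4$. Counting forced zeros on $C_0$ shows that neither $Q$ nor
\[
Q^*\otimes M=\OO(1;0,0,-1,-1)\oplus\OO(1;-1,-1,0,0)
\]
has a nonzero section. Suppose that $\cE$ on $\OC$ is a specialization. Extend $M$ to a line bundle $\mathcal M$ on $\OC$, with generic fiber $\OO(-4)$ (Lemma \ref{lift}). Multiplying the inclusion $\OO\ra E'_K$ and the projection $E'_K\ra\OO(-4)$ by suitable powers of $t$, we get maps
\[
\OO_\OC\xrightarrow{\ \sigma\ }\cE\xrightarrow{\ \tau\ }\mathcal M,
\]
each nonzero on $C$. Their composite vanishes on the generic fiber, hence everywhere. But on $C$ the image of $\sigma$ is the summand $\OO_C$, because $H^0(Q)=0$. And $\tau$ is nonzero on that summand, because $\mathrm{Hom}(Q,M)=0$. This is a contradiction.
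\end{example}

\begin{remark}
The faulty step is in the proof of \cite[Theorem 3.4]{Smi20}, where (\ref{semi}) is said to pass to the quotients by line subbundles of maximal degree. Here those quotients are $Q$ and $Q'=\OO(-2)\oplus\OO(-4)$. The line bundle $L=\omega_C\otimes M^{-1}$ has degree $2$, and Serre duality gives $h^1(Q\otimes L)=0<h^1(Q'(2))$.
\end{remark}

What (\ref{semi}) misses in the example is that nested subbundles have nested limits. Taking this into account answers Question \ref{question}. Say that a coherent subsheaf $F\subset E$ has \emph{rank $j$} if it has rank $j$ at the generic point of every component of $C$, and in that case put $\deg F=\chi(F)-j$. Such a sheaf need not be locally free.

\begin{theorem}\label{main}
The bundle $E'$ specializes to $E$ if and only if there are subsheaves $F_1\subset\dots\subset F_r=E$ such that each $F_j$ has rank $j$ and $\deg F_j\geq d_1+\dots+d_j$.
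\end{theorem}

We use this to determine when the original statement holds. A \emph{leaf} of $C$ is a component that meets exactly one other component.

\begin{theorem}\label{range}
Fix a rank $r$ and a tree $C$ with $n$ leaves. Condition (\ref{semi}) is sufficient for specialization for all pairs $E,E'$ of rank $r$ if and only if $r\leq2$, or $n\leq2$, or $r=n=3$.
\end{theorem}

The proof of Theorem \ref{main} keeps three ideas of Smith: enlarge the tree, lift extensions of line bundles to a smoothing, and contract the new components. We prove what we need of each. The simplification is to treat the whole flag at once, and to attach tails until its quotients have degrees exactly $d_1,\dots,d_r$. The generic fiber is then $E'$ itself. So there is no need to compose specializations, which was the purpose of the moduli stacks in \cite[Section 2]{Smi20}. Attaching tails is a familiar device from the theory of combs \cite[II.7]{Kol96}. On a fixed smooth curve, flags of subsheaves are a known way to describe closures of Harder--Narasimhan strata; see \cite{Sch15}, and \cite[Section 2.1]{Lin25} for $\PP^1$.

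Section \ref{prelim} collects facts about subsheaves and smoothings. Theorem \ref{main} is proved in Section \ref{mainProof}, and Theorem \ref{range} in Section \ref{rangeProof}.

\section{Preliminaries}\label{prelim}
\subsection{Subsheaves}
We write $C_v$ for the components of $C$, and $E_p$ for the fiber of $E$ at a point $p$. Line bundles on $C$ correspond bijectively to multidegrees, so each has the form $\OO(Z)$ with $Z$ supported at smooth points. In particular $\chi(F\otimes L)=\chi(F)+j\deg L$ when $F\subset E$ has rank $j$.

Such an $F$ agrees generically on $C_v$ with a unique subbundle $F^v\subset E|_{C_v}$. We call $F$ \emph{saturated} if it consists of all the sections of $E$ that lie in $F^v$ on each $C_v$. For two $j$-dimensional subspaces $A,B$ of a vector space, let $\delta(A,B)=\dim(A+B)-j$.

\begin{lemma}\label{degree}
If $F\subset E$ has rank $j$, then
\[
\deg F\leq\sum_v\deg F^v-\sum_{\text{nodes }p=C_u\cap C_v}\delta(F^u_p,F^v_p),
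\]
with equality if $F$ is saturated.
\end{lemma}
\begin{proof}
Taking differences at the nodes gives a surjection $\bigoplus_vF^v\ra\bigoplus_p(F^u_p+F^v_p)$. Its kernel is the saturated subsheaf defined by the $F^v$, and contains $F$ with finite colength. Take Euler characteristics, and note that $C$ has one more component than it has nodes.
\end{proof}

\subsection{Smoothings}
Every tree has a smoothing. Indeed, start from $\PP^1_R$ and add one component at a time, by blowing up the smooth point of the special fiber at which it is to be attached.

\begin{lemma}\label{lift}
Let $\OC$ be any smoothing of $C$.
\begin{enumerate}
\item[(a)] Every line bundle $L$ on $C$ extends to $\OC$, with generic fiber $\OO(\deg L)$.
\item[(b)] If $E$ has a flag of subbundles $0=F_0\subset\dots\subset F_r=E$ with each $F_j/F_{j-1}$ a line bundle of degree $d_j$, then $E$ extends to $\OC$ with generic fiber $E'_K$.
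\end{enumerate}
\end{lemma}
\begin{proof}
By Hensel's lemma, each smooth point of $C$ lies on a section of $\OC$ over $R$. This section lies in the smooth locus, so it is a Cartier divisor of degree $1$ on the fibers. This proves (a).

For (b), suppose that $F_{j-1}$ has been extended to $\cF_{j-1}$ with generic fiber $\bigoplus_{i<j}\OO(d_i)$. Extend $F_j/F_{j-1}$ to $\mathcal L$, and put $\mathcal G=\cF_{j-1}\otimes\mathcal L^{-1}$. The fibers of $\OC$ are curves, so $H^2(\mathcal G)=0$, and $H^1(\mathcal G)\ra H^1(\mathcal G/t\mathcal G)$ is onto. Hence $F_j$ lifts to an extension $\cF_j$ of $\mathcal L$ by $\cF_{j-1}$. It splits on the generic fiber, since $d_i\geq d_j$ for $i<j$.
\end{proof}

\begin{lemma}\label{contract}
Let $\tilde C$ be obtained from $C$ by inserting chains of smooth rational curves at some nodes and attaching copies of $\PP^1$ at some smooth points. Let $f:\tilde C\ra C$ contract the new components. If $E'$ specializes to $f^*E$, then it specializes to $E$.
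\end{lemma}
\begin{proof}
For a vector bundle $G$ on $C$, sections of $f^*G$ are constant on the fibers of $f$, so $H^0(f^*G)=H^0(G)$. Riemann--Roch then gives $h^1(f^*G)=h^1(G)$.

Choose an ample $H$ on $C$ whose section ring is generated in degree one, and such that $H^1(H^m)=H^1(E\otimes H^m)=0$ for $m\geq1$. Let $\tilde\cE$ on $\tilde\OC$ be the given specialization, extend $f^*H$ to $\mathcal H$ on $\tilde\OC$, and set
\[
S=\bigoplus_{m\geq0}H^0(\mathcal H^m),\qquad \Gamma=\bigoplus_{m\geq1}H^0(\tilde\cE\otimes\mathcal H^m).
\]
The graded pieces are finite free $R$-modules. By cohomology and base change, $S/tS=\bigoplus H^0(C,H^m)$ and $\Gamma/t\Gamma=\bigoplus H^0(C,E\otimes H^m)$. Nakayama's lemma in each degree shows that $S$ is generated in degree one and that $\Gamma$ is a finite $S$-module. So $\operatorname{Proj}S$ is projective and flat over $R$, and $\Gamma$ defines an $R$-flat coherent sheaf on it. The special fiber of this pair is $(C,E)$. The generic fiber is $(\PP^1_K,E'_K)$, since $\mathcal H$ is ample there. Being flat with locally free fibers, the sheaf is locally free.
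\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainProof}
We will turn a flag of subsheaves into a flag of subbundles by adding curves of the following kind. Let $b_1,\dots,b_r$ be a basis of a vector space $V$, and let $a<c$. Define a flag of subbundles $G_j\subset V\otimes\OO_{\PP^1}$ as follows. Over $[x:y]$, the fiber of $G_j$ is spanned by $b_1,\dots,b_j$, except that $b_a$ is replaced by $xb_a+yb_c$ when $a\leq j<c$. Then $\deg G_j=-1$ for $a\leq j<c$, and $\deg G_j=0$ otherwise. We call this an \emph{$(a,c)$-curve}. It joins the flag of the given basis to the flag obtained by exchanging $b_a$ and $b_c$.

The next lemma is a geometric form of the formula of Petersen and Tenner \cite{PT15} for the depth of a permutation; see also \cite[Theorem 3.3]{GGG23}.

\begin{lemma}\label{join}
Any two distinct complete flags $A_\bullet,B_\bullet$ in $V$ are joined by a chain of such curves on which $G_j$ has total degree $-\delta(A_j,B_j)$ for every $j$.
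\end{lemma}
\begin{proof}
By the Bruhat decomposition, there are a basis $e_i$ and a permutation $w\neq1$ with $A_j=\langle e_1,\dots,e_j\rangle$ and $B_j=\langle e_{w(1)},\dots,e_{w(j)}\rangle$. Thus
\[
\delta(A_j,B_j)=\#\{i\leq j:w(i)>j\}.
\]
Let $m$ be the least index moved by $w$, and let $c=w^{-1}(m)>m$. The $c-m$ numbers $w(m),\dots,w(c-1)$ all exceed $m$, so one of them, say $w(a)$, is at least $c$. Now $w(c)\leq a<c\leq w(a)$. Exchanging $w(a)$ and $w(c)$ therefore lowers $\delta(A_j,B_j)$ by one for $a\leq j<c$, and does not change the other $B_j$. An $(a,c)$-curve performs this exchange. Repeat until the flags coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\cE$ on $\OC$ is a specialization. Let $\cF_j\subset\cE$ consist of the sections that lie in $\bigoplus_{i\leq j}\OO(d_i)$ on the generic fiber. Neither $\cF_j$ nor $\cE/\cF_j$ has $t$-torsion. So the $F_j=\cF_j/t\cF_j$ are nested subsheaves of $E$, and $\chi(F_j)=\sum_{i\leq j}(d_i+1)$. The local ring of $\OC$ at the generic point of any $C_v$ is a discrete valuation ring with uniformizer $t$, over which $\cF_j$ is free of rank $j$. Hence $F_j$ has rank $j$ and degree $d_1+\dots+d_j$.

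Conversely, suppose the $F_j$ are given. They define a flag of subbundles $F^v_\bullet$ on each component. At each node $p$ where the two flags in $E_p$ differ, insert the chain given by Lemma \ref{join}. On the resulting tree, the $F^v_j$ and the $G_j$ glue to a flag of subbundles $\tilde F_j$ of the pullback of $E$. By Lemma \ref{degree},
\[
\deg\tilde F_j\geq\deg F_j\geq d_1+\dots+d_j.
\]
If $\deg\tilde F_j>d_1+\dots+d_j$, then $j<r$. Attach a $(j,j+1)$-curve at an unused smooth point of $C$, starting from the flag at that point. This lowers $\deg\tilde F_j$ by one and leaves the other degrees unchanged. After finitely many steps, $\tilde F_j/\tilde F_{j-1}$ has degree $d_j$ for every $j$. Then $E'$ specializes to the pullback of $E$ by Lemma \ref{lift}, and hence to $E$ by Lemma \ref{contract}.
\end{proof}

\section{Proof of Theorem \ref{range}}\label{rangeProof}
Call a rank $j$ subsheaf $F\subset E$ \emph{tight} if $\chi(F\otimes L)=h^0(E\otimes L)$ for some line bundle $L$. This property is unaffected by twisting $F$ and $E$ together. If (\ref{semi}) holds and $e=\deg L$, then $\chi(F)+je\geq h^0(E'(e))\geq\sum_{i\leq j}(d_i+e+1)$. Thus (\ref{semi}) implies
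\begin{equation}\label{tightBound}
\deg F\geq d_1+\dots+d_j\quad\text{for every tight $F$ of rank $j$.}
\end{equation}
So we look for flags of tight subsheaves. On $\PP^1$, the sum of $j$ summands of largest degree is tight: twist so that they have degree at least $-1$ and the others at most $-1$.

On larger trees we remove one leaf $T$ at a time. Write $D=\overline{C\setminus T}$ and $p=T\cap D$. For a subspace $U\subset E_p$, let $E[U]\subset E|_D$ be the sheaf of sections whose value at $p$ lies in $U$. This elementary modification is a vector bundle on $D$. Suppose $G\subset E|_T$ is a rank $j$ subbundle, and $F^\flat\subset E|_D$ is a rank $j$ subsheaf whose values at $p$ lie in $G_p$. They glue to a rank $j$ subsheaf $G*F^\flat=\ker(G\oplus F^\flat\ra G_p)$ of $E$, and
\begin{equation}\label{glue}
\chi(G*F^\flat)=\deg G+\chi(F^\flat).
\end{equation}
The first lemma takes the place of \cite[Lemma 3.1]{Smi20}.

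\begin{lemma}\label{rankOne}
Twist $E$ so that $E|_T$ is the sum of $P\otimes\OO_T$, with $0\neq P\subset E_p$, and of line bundles of negative degree. Let $F^\flat\subset E[P]$ be tight of rank one, and let $\ell\subset P$ be a line containing its values at $p$. Then $(\ell\otimes\OO_T)*F^\flat$ is tight in $E$. Consequently every nonzero vector bundle on a tree has a tight subsheaf of rank one.
\end{lemma}
\begin{proof}
After a further twist that is trivial on $T$, we have $\chi(F^\flat)=h^0(E[P])$. Since $H^0(E|_T)=P$, restriction identifies $H^0(E)$ with $H^0(E[P])$. Now apply (\ref{glue}). The last assertion follows by induction on the number of components.
\end{proof}

For chains we use the theorem that every vector bundle on a chain of projective lines is a direct sum of line bundles \cite[Variation 4]{MT16}. The lexicographic order used below also appears there. Our way of choosing summands is modeled on Belady's caching rule \cite{Bel66} and its nesting property \cite{MGST70}.

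\begin{lemma}\label{chains}
If $C$ is a chain, then $E$ has tight subsheaves $F_1\subset\dots\subset F_r=E$ of ranks $1,\dots,r$.
\end{lemma}
\begin{proof}
Number the components $C_1,\dots,C_m$ in order. Write $E=\bigoplus L_i$, and let $a_{v,i}=\deg L_i|_{C_v}$. Fix $j$ and put $I_0=\emptyset$. For $v\geq1$, let $I_v$ consist of the $j$ indices $i$ for which
\[
(a_{v,i}+\mathbf 1_{I_{v-1}}(i),\ a_{v+1,i},\ \dots,\ a_{m,i},\ i)
\]
is lexicographically largest. Let $F_j$ be the saturated subsheaf with $F_j^v=\bigoplus_{i\in I_v}L_i|_{C_v}$. Adding one element to $I_{v-1}$ raises only one of these vectors, so no index drops by more than one place. By induction on $v$, the set $I_v$ for $j$ is therefore contained in the set $I_v$ for $j+1$. Thus $F_j\subset F_{j+1}$.

We prove that $F_j$ is tight by induction on $m$, the case $m=1$ being known. Take $T=C_1$, $G=F_j^1$ and $U=G_p$. The summands of $E[U]$ are $L_i|_D$ for $i\in I_1$, and $L_i|_D(-p)$ for $i\notin I_1$. Applied to $E[U]$, our rule therefore produces the sets $I_2,\dots,I_m$, and a subsheaf $F^\flat$ with $F_j=G*F^\flat$. Twisting does not change these sets, so by induction we may assume $\chi(F^\flat)=h^0(E[U])$.

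Let $\epsilon_i$ be $1$ if $L_i|_D$ has a section that is nonzero at $p$, and $0$ otherwise. Restricting sections to $T$ shows that
\[
h^0(L_i)=h^0(L_i|_D(-p))+\max(0,a_{1,i}+\epsilon_i).
\]
Extending a section one component at a time, we see that $\epsilon_i=1$ exactly when $(a_{2,i},\dots,a_{m,i})$ is zero or its first nonzero entry is positive. So $a_{1,i}+\epsilon_i$ is a weakly increasing function of the multidegree of $L_i$ in lexicographic order. After a twist that is trivial on $D$, we may therefore assume that it is nonnegative for $i\in I_1$ and nonpositive for $i\notin I_1$. Then
\[
h^0(E)=\sum_ih^0(L_i|_D(-p))+\sum_{i\in I_1}(\epsilon_i+a_{1,i})=h^0(E[U])+\deg G=\chi(F_j).\qedhere
\]
\end{proof}

For $r=n=3$ we apply Lemma \ref{rankOne} to $E$ and $E^*$ simultaneously. The induction requires us to let their pairing degenerate slightly.

\begin{lemma}\label{threeLeaves}
Let $C$ consist of a component $C_0$ and $m\leq3$ chains, called arms, each attached to $C_0$ by one end. Let $\beta:N\otimes N'\ra\Lambda$ be a pairing of rank $3$ bundles with values in a line bundle. Suppose that $\det\beta$ is nonzero at the nodes and has, counting multiplicity, at most $3-m$ zeros on $C_0$, at most one on the outermost component of each arm, and no others. Then there are tight rank one subsheaves $F\subset N$ and $F'\subset N'$ with $\beta(F,F')=0$.
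\end{lemma}
\begin{proof}
We use induction on the number of components. Let $T$ be the outermost component of an arm, or $T=C$ if $m=0$. Twist $N$ and $N'$ as in Lemma \ref{rankOne}, and $\Lambda$ accordingly, obtaining subbundles $P\otimes\OO_T$ and $P'\otimes\OO_T$. Put $\lambda=\deg\Lambda|_T$ and $c=6-\dim P-\dim P'$, so that $0\leq c\leq4$. The number of zeros of $\det\beta$ on $T$ is
\[
z=3\lambda-\deg N|_T-\deg N'|_T\geq3\lambda+c.
\]

If $m=0$, it suffices to find lines in $P$ and $P'$ that are orthogonal under $P\otimes P'\ra H^0(\OO(\lambda))$. For $\lambda<0$ any lines will do. For $\lambda\geq0$, the bound $z\leq3$ gives $\dim P+\dim P'\geq3(\lambda+1)$. One of the two spaces then has dimension greater than $h^0(\OO(\lambda))$, so it contains a line orthogonal to any given line in the other.

If $m>0$, then $z\leq1$, and there are two cases.
\begin{enumerate}
\item[(i)] $\lambda=0$ and $c\leq1$. The determinant of $N[P]\otimes N'[P']\ra\Lambda|_D$ vanishes at $p$ to order $c\leq1$.
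\item[(ii)] $\lambda<0$. Then $\beta(P,P')=0$, so we get a pairing $N[P]\otimes N'[P']\ra\Lambda|_D(-p)$. Its determinant vanishes at $p$ to order $c-3\leq1$.
\end{enumerate}
In both cases the hypotheses hold on $D$. We obtain orthogonal tight rank one subsheaves of $N[P]$ and $N'[P']$. Their values at $p$ are orthogonal subspaces of $P$ and $P'$, of dimension at most one. Enlarge these to orthogonal lines $\ell\subset P$ and $\ell'\subset P'$. Any choice works in case (ii), and a choice exists in case (i) because $\dim P,\dim P'\geq2$. As $\lambda\leq0$, the subbundles $\ell\otimes\OO_T$ and $\ell'\otimes\OO_T$ are orthogonal along all of $T$. Gluing by Lemma \ref{rankOne} gives $F$ and $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Assume (\ref{semi}). If $r\leq2$, then Lemma \ref{rankOne} and (\ref{tightBound}) provide the flag required by Theorem \ref{main}. If $n\leq2$, then $C$ is a chain, and we use Lemma \ref{chains} instead.

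If $r=n=3$, apply Lemma \ref{threeLeaves} to $E\otimes E^*\ra\OO_C$. By Serre duality, (\ref{semi}) also holds for the duals of $E$ and $E'$. So (\ref{tightBound}) gives $\deg F\geq d_1$ and $\deg F'\geq-d_3$. Let $F_1=F$, and let $F_2\supset F_1$ be the saturated subsheaf of $E$ with $F_2^v=((F')^v)^\perp$. Passing to annihilators preserves $\delta$, so Lemma \ref{degree} gives
\[
\deg F_2\geq\deg E+\deg F'\geq d_1+d_2.
\]
Again Theorem \ref{main} applies.

In the remaining cases $r,n\geq3$ and $(r-1)(n-2)\geq n$, and we generalize Example \ref{counter}. Let $T_1,\dots,T_n$ be the leaves. Let $C_0$ now denote the union of the other components, which is connected, and put $p_a=T_a\cap C_0$ and $Z=\sum p_a$. Partition $\{1,\dots,n\}$ into possibly empty sets $S_1,\dots,S_{r-1}$ of size at most $n-2$, and choose indices $a_i\notin S_i$. Let $L_i$ restrict to $\OO(Z-p_{a_i})$ on $C_0$, with degree $-2$ on $T_a$ for $a\in S_i$ and degree $-1$ on the other leaves. Let $M$ restrict to $\OO(Z)$ on $C_0$, with degree $-2$ on every leaf, so that $\deg M=-n$. Set
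\[
Q=\bigoplus_iL_i,\qquad E=\OO_C\oplus Q,\qquad E'=\OO\oplus\OO(-1)^{\oplus(r-3)}\oplus\OO(-2)\oplus\OO(-n).
\]
Both $E$ and $E'$ have rank $r$ and degree $1-r-n$. The summand $\OO_C$ gives (\ref{semi}) when $e=\deg L\leq0$. When $e\geq1$, the quotient $\OO_{C_0}\oplus\bigoplus_a\OO_{T_a}(-2)$ of $E$ gives
\[
h^1(E\otimes L)\geq\max(0,n-1-e)=h^1(E'(e)).
\]
So (\ref{semi}) holds. On the other hand,
\[
H^0(L_i)=H^0(\OO_{C_0}(-p_{a_i}))=0,\qquad
\mathrm{Hom}(L_i,M)=H^0\Big(\OO_{C_0}\big(p_{a_i}-\sum_{a\notin S_i}p_a\big)\Big)=0,
\]
the latter because $a_i$ and at least one other index lie outside $S_i$. Thus $H^0(Q)=\mathrm{Hom}(Q,M)=0$. The last paragraph of Example \ref{counter}, with $\OO(-n)$ in place of $\OO(-4)$, shows that $E'$ does not specialize to $E$.
\end{proof}

\end{document}
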